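\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\DD}{{\mathbb{D}}}
\newcommand{\KK}{{\mathbb{K}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\op}{\operatorname}
\newcommand{\Pic}{\op{Pic}}
\newcommand{\Ram}{\op{Ram}}
\newcommand{\ord}{\op{ord}}
\newcommand{\pr}{\op{pr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}
\title[Ramification and double loci of theta maps]{The ramification and double loci of general abelian varieties of type $(1,\dots,1,d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
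Let $(A,L)$ be a general polarized abelian variety of dimension $g\ge 3$ and type $(1,\dots,1,d)$. Debarre, Hulek and Spandaw conjectured that the morphism defined by $|L|$ is ramified in dimension $2g-d$, and fails to be an embedding in dimension $2g+1-d$. We prove this for $g<d\le 2g+1$, which is the whole range in which the conjecture predicts singularities. As a consequence, the least degree of an immersion of a $g$-dimensional abelian variety into a projective space is $(2g+1)\,g!$. The proof is by induction, using explicit theta functions on degenerations of torus rank one.
\end{abstract}
\maketitle

\section{Introduction}
The maps to projective space given by the powers of an ample line bundle on a complex abelian variety are well understood, starting with the theorem of Lefschetz. Much less is known for primitive line bundles. The basic case is that of a line bundle $L$ of type $(1,\dots,1,d)$ on an abelian variety $A$ of dimension $g$, that is, the pullback of a principal polarization under a cyclic isogeny of degree $d$. Its sections define a map
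$$
 \phi=\phi_L:A\dashrightarrow\PP^{d-1}.
$$
For surfaces this map was studied, among others, by Ramanan \cite{ramanan} and by Birkenhake, Lange and van Straten \cite{blvs}, and for threefolds by Birkenhake, Lange and Ramanan \cite{blr}.

In arbitrary dimension the subject was taken up by Debarre, Hulek and Spandaw \cite{dhs}. They showed that for general $(A,L)$ the map $\phi$ is a morphism if and only if $d>g$, that it is birational onto its image for $d\ge g+2$, and that it is an embedding for $d>2^g$. More recently Ito \cite{ito} proved projective normality for $d\ge 2^{g+1}-1$.

When $d$ is small the image has to be singular. For a finite morphism $\phi$ we denote by $\Ram(\phi)\subset A$ its ramification locus, and by $F(\phi)\subset A$ the set of points $x$ such that the scheme $\phi^{-1}(\phi(x))$ is not a single reduced point. Thus $F(\phi)$ is closed, and $\phi$ embeds its complement. Using results of Fulton and Lazarsfeld \cite{fl} and the method of Van de Ven \cite{vdv}, it is shown in \cite[Thm.~1]{dhs} that every finite morphism $\phi:A\to\PP^{d-1}$ with $g\ge 3$ satisfies
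\begin{equation}\label{lower}
 \dim\Ram(\phi)\ge 2g-d,\qquad \dim F(\phi)\ge 2g+1-d.
\end{equation}
Here and below a set is empty if and only if its dimension is negative. These bounds are the dimensions that one finds for a general projection of an embedded $g$-fold.

\begin{conj}[{\cite[Conj.~4]{dhs}}]\label{conj:dhs}
Let $(A,L)$ be general of dimension $g\ge 3$ and type $(1,\dots,1,d)$, with $d>g$. Then $\Ram(\phi_L)$ has dimension $2g-d$, and $\phi_L$ is an embedding outside a closed subset of dimension $2g+1-d$.
\end{conj}

The difficulty is that $|L|$ is a complete linear system, so that there is no center of projection to move, and that $\phi_L$ has many symmetries. These do matter: Iyer \cite{iyer} used the involution $x\mapsto -x$ to show that the second assertion is false for $d=2g+2$. In the range $d\le 2g+1$, where singularities are predicted, the only upper bound we know of is the one given by birationality, $\dim F(\phi_L)\le g-1$ for $d\ge g+2$. Our main result is that the conjecture holds throughout this range.

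\begin{thm}\label{theo:main}
Let $g\ge 3$ and $g<d\le 2g+1$. For a general polarized abelian variety $(A,L)$ of dimension $g$ and type $(1,\dots,1,d)$, the locus $\Ram(\phi_L)$ has pure dimension $2g-d$, and the locus $F(\phi_L)$ has pure dimension $2g+1-d$.
\end{thm}

The boundary case $d=2g+1$ answers the question of how economically an abelian variety can be immersed. By an immersion we mean an unramified morphism, and by its degree the top self-intersection number of the pullback of $\calO(1)$.

\begin{thm}\label{theo:immersion}
Let $g\ge 3$. For $d\ge 2g+1$ and general $(A,L)$ of type $(1,\dots,1,d)$, the morphism $\phi_L$ is an immersion and $F(\phi_L)$ is finite. The least degree of an immersion of a $g$-dimensional abelian variety into a projective space is $\delta=(2g+1)\,g!$. It is attained in $\PP^{2g}$ by the general $(A,L)$ of type $(1,\dots,1,2g+1)$, whose scheme of ordered double points has length
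$$
 \delta\left(\delta-\binom{2g+1}{g}\right).
$$
\end{thm}

The degree provided by \cite{dhs} is $(2^g+1)\,g!$. The two theorems together prove the assertion on ramification in conjecture \ref{conj:dhs} for all $d$. We do not treat the question of whether the finite set $F(\phi_L)$ is empty for $2g+3\le d\le 2^g$.

\smallskip
We first specialize $A$ to a cyclic cover of a product of $g$ elliptic curves. This construction comes from \cite{blr}, and was used in \cite{dhs} to prove base point freeness. We then let the elliptic curves degenerate one at a time, each step being a degeneration of torus rank one. Explicit formulae for theta functions near the boundary show that a step removes one factor at the cost of exactly two equations. The main work is to keep this count sharp when the limit falls on the zero locus of some of the theta functions.

\section{Theta functions on a cover of a product}\label{sec:model}
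We fix $d\ge 4$. Let $E_1,E_2,\dots$ be complex elliptic curves whose $j$-invariants are algebraically independent over $\QQ$, and let $b_i\in E_i$ be a point of order $d$. We write $B_r=E_1\times\dots\times E_r$. For $n\in\ZZ/d$ we say that a point $y_i\in E_i$ {\it lies at} $n$ if $y_i=nb_i$.

We think of $\ZZ/d$ as the set of integer points on the oriented circle $\RR/d\ZZ$. For an arc $J=[n,n']$ with integer ends we denote by $|J|$ its length, and we choose a rational function $f_{i,J}$ on $E_i$ with
$$
 \op{div} f_{i,J}=d\,[n'b_i]-d\,[nb_i].
$$
We do this for the arcs of length one and extend multiplicatively, so that $f_{i,J\cup J'}=f_{i,J}f_{i,J'}$ for adjacent arcs. We set
$$
 \zeta_{i,J}:=\partial_i f_{i,J}/f_{i,J},
$$
where $\partial_i$ is a non-zero invariant vector field on $E_i$. All these data are chosen over $\overline{\QQ(j(E_i))}$.

On $B_g$ consider the principal polarizations $\Theta_n:=\sum_i\pr_i^*[nb_i]$ for $n\in\ZZ/d$. The line bundle $\eta=\calO(\Theta_1-\Theta_0)$ has order $d$, and $\calO(\Theta_n)\cong\calO(\Theta_0)\otimes\eta^n$. Let $\pi:A_0\to B_g$ be the cyclic \'etale cover defined by $\eta$. Then $L_0=\pi^*\calO(\Theta_0)$ has type $(1,\dots,1,d)$, and $H^0(L_0)$ has a basis $s_n$, $n\in\ZZ/d$, with $\op{div}s_n=\pi^*\Theta_n$. The group $\ker\pi$ acts on $s_n/s_0$ by $\chi^n$, for a faithful character $\chi$.

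Write $\pi(x)=(y_1,\dots,y_g)$. Then $s_n(x)=0$ if and only if some $y_i$ lies at $n$. In particular $|L_0|$ has no base points for $d>g$. Comparing divisors, we find for $J=[n,n']$ that
\begin{equation}\label{product}
 \left(\frac{s_{n'}(x)}{s_n(x)}\right)^d=\op{const}\cdot\prod_{i=1}^g f_{i,J}(y_i).
\end{equation}

\section{Outline of approach}\label{sec:outline}
By (\ref{product}), the ramification and double loci of $\phi_{L_0}$ are described by one equation for each pair of consecutive non-vanishing sections. In the course of the induction we will give up some of these equations, and more sections will vanish. We now set up the bookkeeping for this, state the two estimates to be proven, and describe the degeneration common to both proofs.

\subsection{Patterns}
Let $P\subset\ZZ/d$. The {\it gaps} of $P$ are the closed arcs joining consecutive points of $\ZZ/d\setminus P$. Let $S$ be a set of gaps. The endpoints of the gaps in $S$ are called the {\it ends} of $S$. For $S\neq\emptyset$, a {\it run} is a maximal sequence of consecutive gaps not in $S$; we also use this word for their union.

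We call $(P,S)$ a {\it pattern} if $S$ is empty or every run consists of an even number of gaps. This is a form of Gale's evenness condition \cite{gale}. The {\it weight} of a pattern is
$$
 \omega:=\#P+\#S.
$$
If $S$ consists of all the gaps of $P$, then $(P,S)$ is a pattern of weight $d$.

\begin{lm}\label{lm:moves}
Let $(P,S)$ be a pattern of weight $\omega$.
\begin{itemize}
\item[(a)] Let $n$ be an end of $S$, and let $S^+$ be the set of gaps of $P\cup\{n\}$ that are unions of gaps in $S$. Then $(P\cup\{n\},S^+)$ is a pattern of weight $\omega$.
\item[(b)] Let $I$ be a closed arc or a point, and let $P_0\subset P\cap I$ have $p\le 2$ elements. Suppose that $\#S\ge 2-p$, and that at most $2-p$ gaps in $S$ meet $I$. Then there is a set $S'\subset S$ of gaps disjoint from $I$ such that $(P\setminus P_0,S')$ is a pattern of weight $\omega-2$.
\end{itemize}
\end{lm}
\begin{proof}
In (a) we have $\#S^+=\#S-1$, and we may assume $S^+\ne\emptyset$. The two gaps at $n$ are merged. If both are in $S$, the runs do not change. If only one is, it is absorbed by the last gap of a run, and this run may become joined to another one. In either case the runs remain even.

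In (b), enlarge $I$ until it meets exactly $2-p$ gaps in $S$, and let $S'$ consist of the others. If $S'\ne\emptyset$, the new run containing $I$ is made of some old runs and the $2-p$ discarded gaps, subdivided at the $p$ points of $P_0$. It thus has an even number of gaps. The other runs are unchanged.
\end{proof}

\subsection{The two estimates}
A tuple of points of the curves $E_i$ is {\it adapted} to $(P,S)$ if at each $n\in P$ there lies one of these points, and none of them lies at an end of $S$. Note that if $P$ is occupied in this way, then at least $\#P$ of the points are fixed. We write $\ell\in\CC^S$ for the vector $(|J|)_{J\in S}$, and $\zeta_i=(\zeta_{i,J})_{J\in S}$.

Let $R_r(P,S)\subset B_r\times\PP^{r-1}$ be the set of $(y,[c])$ such that $y$ is adapted and
\begin{equation}\label{eqR}
 \sum_{i=1}^r c_i\,\zeta_i(y_i)\in\CC\ell.
\end{equation}
Let $W_r(P,S)\subset B_r\times B_r$ be the set of adapted $(y,y')$ for which there is a $\mu\in\CC^*$ with
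\begin{equation}\label{eqW}
 \prod_{i=1}^r\frac{f_{i,J}(y_i)}{f_{i,J}(y_i')}=\mu^{|J|}\qquad\text{for all }J\in S.
\end{equation}
Both sets are locally closed.

\begin{prop}\label{prop:R}
For every $r\ge1$ and every pattern of weight $\omega$ we have $\dim R_r(P,S)\le 2r-\omega$.
\end{prop}

The set $W_r(P,S)$ has components of excess dimension inside the diagonal. We avoid them as follows. An irreducible subvariety of $B_r\times B_r$ is called {\it separated} if on it $y_1-y_1'$ is either non-constant or a non-zero torsion point. An irreducible variety containing a separated one is again separated.

\begin{prop}\label{prop:W}
Let $r\ge 1$, let $(P,S)$ be a pattern of weight $\omega$, and let $Z\subset W_r(P,S)$ be separated. Then either $\dim Z\le 2r+1-\omega$, or $\dim Z=0$ and $\omega=2r+2$.
\end{prop}

\subsection{Degenerating the last factor}\label{sec:degen}
Let $K\subset k$ be the algebraic closures in $\CC$ of the fields generated by the $j$-invariants of $E_1,\dots,E_{r-1}$ and of $E_1,\dots,E_r$, respectively. The modular curve $Y_1(d)$ is geometrically irreducible, and $(E_r,b_r)$ is a geometric generic point of it over $K$. So is the Tate curve with period $q=\rho^d$ over $K((\rho))$, with the point $\rho$; see \cite[Ch.~V]{silverman} for the Tate curve. We can thus embed $k$ over $K$ in an algebraic closure of $K((\rho))$ so that the two pairs are identified. This gives a valuation $v$ on $k$, trivial on $K$ and with residue field $K$.

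Let now $r\ge 2$, and let $Z$ be an irreducible component of $R_r(P,S)$ or of $W_r(P,S)$. It is defined over $k$. Let $P_0\subset P$ be the set of points at which no coordinate of index $i<r$ of the generic point of $Z$ lies, and put $p=\#P_0$. At each point of $P_0$ there lies a coordinate of index $r$.

Forgetting the coordinates of index $r$ maps $Z$ to $Y=B_{r-1}\times\PP^{r-2}$ or to $Y=B_{r-1}\times B_{r-1}$. Suppose that this map is defined at the generic point, and is generically finite onto its image. Let $V$ be the closure of the image. Since $Y$ is projective and defined over $K$, the variety $V$ has a limit in $Y$ with respect to $v$, of pure dimension $\dim Z$. Choose a component $V_0$ of the limit.

The valuation $v$ extends to a real valuation of $k(V)$ centered at the generic point of $V_0$, as one sees by descending to a discrete valuation ring and normalizing. Let $\KK$ be the completion of an algebraic closure of $k(V)$. The generic point of $Z$ then gives a $\KK$-point of $Z$. Its coordinates of index $i<r$ reduce to the generic point of $V_0$, and its coordinates of index $r$ are on the Tate curve.

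It may happen that a coordinate of the generic point of $V_0$ lies at an end of $S$. As long as this is so, we add that end to $P$ by lemma \ref{lm:moves}(a). We arrive at a pattern $(P^*,S^*)$ of weight $\omega$ with the following properties.
\begin{itemize}
\item[(i)] At each point of $P^*\setminus P_0$ there lies a coordinate of the generic point of $V_0$, and none lies at an end of $S^*$.
\item[(ii)] Our $\KK$-point satisfies (\ref{eqR}), respectively (\ref{eqW}), for $S^*$, since the gaps in $S^*$ are unions of gaps in $S$.
\end{itemize}
By (i), for $i<r$ and $J\in S^*$ the values of $f_{i,J}$ at our point are units, and the values of $\zeta_{i,J}$ are integral.

\section{Theta functions near the boundary}\label{sec:tate}
In this section $\KK$ is a complete algebraically closed field with a real valuation $v$ that is trivial on $\QQ$. We let $v(\rho)=1$, $q=\rho^d$, $E=\KK^*/q^\ZZ$ and $b=\rho$, and we drop the index $i$. We write $u\equiv u'$ if $v(u-u')>0$. The {\it position} of a point $y\in E$ with lift $w\in\KK^*$ is $x=v(w)$, considered on the circle $\RR/d\ZZ$. A point lying at $n$ has position $n$, but not conversely.

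The theta function
$$
 \theta(z)=\prod_{m\ge 0}(1-q^mz)\prod_{m\ge1}(1-q^m/z)
$$
satisfies $\theta(qz)=-z^{-1}\theta(z)$. For an arc $J=[n,n']$ of length less than $d$, lifted to $\RR$, we put
$$
 h_J(w):=\frac{\theta(\rho^{n'}/w)}{\theta(\rho^n/w)},\qquad
 \delta_J:=w\frac{h_J'(w)}{h_J(w)}.
$$
Changing the lift of $J$ or of $y$ multiplies $h_J$ by a power of $\rho^{|J|}$. The function $w^{-|J|}h_J(w)^d$ is invariant under $w\mapsto qw$ and has the same divisor as $f_J$. Hence, taking $w\,d/dw$ as the invariant vector field,
\begin{equation}\label{tatef}
 f_J=\op{const}\cdot w^{-|J|}h_J^d,\qquad \zeta_J=d\,\delta_J-|J|.
\end{equation}
Regrouping the factors of $\theta$ gives
\begin{equation}\label{psi}
 h_J=\frac{\psi_J(\beta_J)}{\psi_J(\alpha_J)},\qquad
 \alpha_J=\frac{\rho^n}{w},\qquad \beta_J=\frac{qw}{\rho^{n'}},
\end{equation}
where
$$
 \psi_J(z)=\prod_{m\ge 0}\frac{1-q^mz}{1-q^m\rho^{|J|}z}.
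$$
The power series $\log\psi_J(z)$ has integral coefficients and no constant term, and its linear coefficient is a unit. For $z,z'$ of positive valuation we thus have
\begin{equation}\label{isometry}
\begin{gathered}
 v\big(z\psi_J'(z)/\psi_J(z)\big)=v(z),\\
 v\big(\log\psi_J(z)-\log\psi_J(z')\big)=v(z-z').
\end{gathered}
\end{equation}

We will use the following observation twice. Let $s\ge2$, and let $u_1,\dots,u_s$ and $u_1',\dots,u_s'$ be non-zero elements such that $v(u_a)$ is strictly increasing in $a$ and $v(u_a')$ is strictly decreasing. Put $M=\min(v(u_1),v(u_s'))$. Then
\begin{equation}\label{arms}
 v(u_a+u_a')\ge M,
\end{equation}
with equality exactly when $a=1$ and $v(u_1)=M$, or $a=s$ and $v(u_s')=M$.

The first lemma says that the logarithmic derivatives are concentrated on at most two gaps.

\begin{lm}\label{lm:linear}
Let $(P,S)$ be a pattern of weight $\omega$ with $\#S\ge2$, and let $y\in E$ not lie at an end of $S$. Suppose that either $P_0=\emptyset$, or $P_0=\{n\}$, where $y$ lies at $n\in P$ and $n$ is not the midpoint of a run. Then $M:=\min_{J\in S}v(\delta_J)$ is finite, and there is a pattern $(P\setminus P_0,S')$ of weight $\omega-2$, with $S'\subset S$, such that $v(\delta_J)>M$ for all $J\in S'$.
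\end{lm}
\begin{proof}
By (\ref{psi}) we have
$$
 \delta_J=\alpha_J\frac{\psi_J'}{\psi_J}(\alpha_J)+\beta_J\frac{\psi_J'}{\psi_J}(\beta_J).
$$
If $x\notin J=[n,n']$, we choose the lifts with $x<n<n'<x+d$. By (\ref{isometry}) the two terms then have the positive valuations $n-x$ and $x+d-n'$.

If $x\in J$, we choose the lifts with $n\le x<n'$, or with $n'=x+d$. In the first case $\delta_J\equiv-\alpha_J/(1-\alpha_J)$ with $v(\alpha_J)\le 0$. In the second case $\delta_J\equiv-\beta_J/(1-\beta_J)$ with $v(\beta_J)=0$. In both cases $v(\delta_J)\le0$.

If $x$ belongs to a gap in $S$, we therefore conclude by applying lemma \ref{lm:moves}(b) to $I=\{x\}$. Indeed, $x$ belongs to at most two gaps, and to only one if $x\in P$.

Otherwise $x$ is an interior point of a run. Let $J_1,\dots,J_s$ be the gaps in $S$, in their order in $(x,x+d)$. By (\ref{arms}), $M$ is the distance from $x$ to the nearer of $J_1$ and $J_s$, and it is attained only at those of these two gaps that have distance $M$ from $x$. If $P_0=\emptyset$, we apply lemma \ref{lm:moves}(b) with $I$ the run containing $x$. If $P_0=\{n\}$, the two distances are different, and we take for $I$ the arc from $x$ to the nearer gap.
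\end{proof}

The second lemma is a multiplicative analogue. For $y,y'\in E$ with lifts $w,w'$ and positions $x,x'$ we put
$$
 G_J:=h_J(w)/h_J(w').
$$
This does not depend on the lift of $J$.

\begin{lm}\label{lm:mult}
Let $(P,S)$ be a pattern of weight $\omega$, and let $y\ne y'$ be points of $E$ not lying at ends of $S$. Let $P_0\subset P$ be a set of $p$ points, at each of which $y$ or $y'$ lies. Suppose that $\#S\ge\max(3,4-p)$, and that for some $m\in\RR$ we have
$$
 v(G_J)=m|J|\qquad\text{for all }J\in S.
$$
Then there are a pattern $(P\setminus P_0,S')$ of weight $\omega-2$, with $S'\subset S$, and a choice of the lifts $w,w'$, such that $G_J\equiv1$ for all $J\in S'$. If $\#S'\ge3$, the valuations $v(\log G_J)$ for $J\in S'$ are not all equal.
\end{lm}
\begin{proof}
Let $t$ be the continuous function on $\RR$ that vanishes on $[0,d]$ and has slope $-a$ on $[ad,(a+1)d]$ for all $a\in\ZZ$. The product formula and the functional equation of $\theta$ give
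$$
 v(\theta(\rho^n/w))=t(n-v(w))+\ep(n),
$$
where $\ep\ge0$ is periodic, and $\ep(n)=0$ unless $n=x$ on the circle. Define $\ep'$ in the same way from $w'$. If $U=[n,n']$ is a union of consecutive gaps in $S$, we obtain
\begin{equation}\label{slopes}
 m|U|=\int_U\sigma+\big(\ep(n')-\ep(n)\big)-\big(\ep'(n')-\ep'(n)\big).
\end{equation}
Here $\sigma(s)=t'(s-v(w))-t'(s-v(w'))$ is a step function on the circle. It jumps by $-1$ at $x$ and by $+1$ at $x'$, and is constant if $x=x'$. Call a gap in $S$ {\it free} if it contains neither $x$ nor $x'$. On a free gap $\sigma=m$.

\smallskip
{\it Step 1: there is a free gap.} Suppose not. Each of $x,x'$ belongs to at most two gaps, and to only one if it is in $P_0$. Since $\#S\ge\max(3,4-p)$, we must have $x\ne x'$ and $\#S=4-p\ge3$. Moreover one of the two points, say $x$, is the common end of two gaps in $S$, neither of which contains $x'$. If $\sigma_0$ is the value of $\sigma$ just before $x$, then (\ref{slopes}) gives $m\ge\sigma_0$ for the first of these gaps, and $m\le\sigma_0-1$ for the second. This is a contradiction.

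\smallskip
If $x=x'$, we put $I=\{x\}$. If $x\ne x'$, then $\sigma=m$ on exactly one of the two open arcs bounded by $x$ and $x'$, and we let $I$ be its complement. In both cases the free gaps are disjoint from $I$.

\smallskip
{\it Step 2: at most $2-p$ gaps in $S$ meet $I$.} This is clear for $x=x'$, so let $x\ne x'$. It is enough to show that neither $x$ nor $x'$ is an interior point of the union of the gaps in $S$. Indeed, each of them then belongs to at most one gap in $S$, and to none if it is in $P_0$.

By symmetry, suppose that $x$ is such an interior point, and let $U$ be the union of the one or two gaps containing it. By step 1, $U$ is not the whole circle. If $x'$ is not an endpoint of $U$, then (\ref{slopes}) says that $\int_U(\sigma-m)=0$. This is impossible, since $\sigma-m$ is zero outside $I$ and a non-zero constant on $I$, and $U\cap I$ has positive length.

If $x'$ is an endpoint of $U$, the part of $U$ between $x$ and $x'$ contains no free gap, and so it is $I$. If $x'$ is the right endpoint, then $\sigma=m-1$ on $I$, and (\ref{slopes}) becomes $0=-|I|-\ep'(x')$. If it is the left endpoint, then $\sigma=m+1$ on $I$, and (\ref{slopes}) becomes $0=|I|+\ep'(x')$. Both are absurd.

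\smallskip
{\it Step 3.} Lemma \ref{lm:moves}(b) now gives the set $S'$. Lift $I$ to $\RR$, and choose $w,w'$ so that $v(w)$ and $v(w')$ are its endpoints. We lift the gaps in $S'$ to the interval between $I$ and $I+d$. Then the quantities $\alpha_J,\beta_J$ of (\ref{psi}), and the corresponding quantities $\alpha_J',\beta_J'$ for $w'$, have positive valuation. Thus $G_J\equiv1$, and
$$
 \log G_J=\big(\log\psi_J(\alpha_J')-\log\psi_J(\alpha_J)\big)+\big(\log\psi_J(\beta_J)-\log\psi_J(\beta_J')\big).
$$
By (\ref{isometry}), for $J=[n,n']$ the two terms have the finite valuations $n+v(1/w-1/w')$ and $d-n'+v(w-w')$. The last claim follows from (\ref{arms}).
\end{proof}

\section{The ramification locus}
In this section we prove proposition \ref{prop:R}. We first note that for two different gaps $J,J'$ of $P$ the function
\begin{equation}\label{twogaps}
 f_{i,J}^{|J'|}\big/f_{i,J'}^{|J|}\quad\text{is not constant},
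\end{equation}
since it vanishes at the right end of $J$.

\begin{proof}[Proof of proposition \ref{prop:R}]
We use induction on $r$. Let $Z$ be an irreducible component of $R_r(P,S)$, of dimension $e$. Since at least $\#P$ of the $y_i$ are fixed, $e\le 2r-1-\#P$. This is the required bound if $\#S\le1$, and we assume from now on that $\#S\ge2$.

\smallskip
{\it The choice of the last factor.} Define $P_0$ and $p\le1$ as in section \ref{sec:degen}. We are free to renumber the factors, and if possible we do this so that $p=0$. Otherwise each $y_i$ lies at a point $n_i$, the $n_i$ are distinct, and $P=\{n_1,\dots,n_r\}$.

In this case some $n_i$ is not the midpoint of a run. This is clear unless each $n_i$ is the only point of $P$ in some run. But such a run consists of an even number of gaps, one of length $2$ and the others of length $1$. Its length is odd, so its midpoint is not an integer. We renumber so that $n_r$ is not the midpoint of a run. In both cases the hypothesis on $P_0$ in lemma \ref{lm:linear} is now satisfied.

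If $p=0$ and $S=\{J,J'\}$, then $Z$ is contained in a variety $X\times E_r\times\PP^{r-1}$ of dimension $2r-1-\#P$, where $X\subset B_{r-1}$ is obtained by fixing $\#P$ coordinates. Condition (\ref{eqR}) reads
$$
 \sum_i c_i\big(|J'|\zeta_{i,J}(y_i)-|J|\zeta_{i,J'}(y_i)\big)=0.
$$
By (\ref{twogaps}) the coefficient of $c_r$ is not identically zero. Thus $e\le 2r-2-\#P$, as required. We may therefore assume that $\#S\ge3-p$.

\smallskip
{\it Forgetting the last factor.} Apply lemma \ref{lm:linear} to a $k$-point $y_r$ of $E_r$ that does not lie at an end of $S$, and that lies at $n_r$ if $p=1$. The set $S'$ is not empty, so the $\delta_J$ do not all have the same valuation. By (\ref{tatef}) this shows that
\begin{equation}\label{notl}
 \zeta_r(y_r)\notin\CC\ell.
\end{equation}
As $k$ is algebraically closed, (\ref{notl}) holds on all of $Z$. Hence $c_1,\dots,c_{r-1}$ never vanish simultaneously on $Z$. This is a contradiction for $r=1$, which starts the induction. For $r\ge2$ we obtain a map $Z\to B_{r-1}\times\PP^{r-2}$.

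Suppose that $c_r=0$ on $Z$. If $p=0$, the generic point of $Z$ maps to $R_{r-1}(P,S)$, and the fibers have dimension at most one. If $p=1$, the map is injective, and the generic point maps to $R_{r-1}(P\setminus P_0,S')$ for a pattern of weight $\omega-2$ given by lemma \ref{lm:moves}(b) with $I=P_0$. In both cases $e\le2r-\omega$ by induction.

Suppose that $c_r$ is not identically zero. We claim that the map has finite fibers where $c_r\ne0$. The other coordinates determine the class of $c_r\zeta_r(y_r)$ in $\CC^S/\CC\ell$, and this class is non-zero by (\ref{notl}). If $p=1$, then $y_r$ is fixed and $c_r$ is determined. If $p=0$, it is enough to see that $y_r\mapsto[\zeta_r(y_r)]\in\PP(\CC^S/\CC\ell)$ is not constant. The residues of $\zeta_r$ at the ends of $S$ span $\CC^S$ if the gaps in $S$ do not cover the circle, and span the hyperplane of vectors with sum zero if they do. They therefore span $\CC^S/\CC\ell$, which has dimension at least two. This proves the claim.

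\smallskip
{\it The degeneration.} We can now apply section \ref{sec:degen}, and obtain $V_0$ of dimension $e$ and the pattern $(P^*,S^*)$. If $p=1$, all the $y_i$ are constant on $Z$, so that $(P^*,S^*)=(P,S)$. If $\#S^*\le3-p$, then property (i) gives
$$
 e\le\big(r-1-(\#P^*-p)\big)+(r-2)\le 2r-\omega.
$$

Otherwise we apply lemma \ref{lm:linear} to $(P^*,S^*)$ and to the coordinate $y_r$ of our $\KK$-point, and obtain a non-empty set $S'$. Scale $c$ so that $\min_{i<r}v(c_i)=0$. By (\ref{tatef}), the equations take the form
$$
 a_J+c\,\delta_J=\nu|J|\quad(J\in S^*),\qquad a_J:=\sum_{i<r}c_i\zeta_{i,J}(y_i),
$$
for some $c,\nu\in\KK$, and the $a_J$ are integral.

Let $M'=\min_{J\in S^*}v(c\,\delta_J)$, so that $v(c\,\delta_J)>M'$ for $J\in S'$. If $M'$ were negative, a gap in $S'$ would give $v(\nu)>M'$, while a gap attaining the minimum would give $v(\nu)=M'$. Thus $M'\ge0$, and $a_J\equiv\nu|J|$ for all $J\in S'$. This says that the generic point of $V_0$ belongs to $R_{r-1}(P^*\setminus P_0,S')$. By induction, $e\le 2(r-1)-(\omega-2)$.
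\end{proof}

\section{The double locus}
To prove proposition \ref{prop:W} we need two lemmas. The first one handles patterns with few gaps. We denote by $H_J$ the left-hand side of (\ref{eqW}).

\begin{lm}\label{lm:count}
Let $Z\subset B_r\times B_r$ be an irreducible subvariety whose generic point has a coordinate lying at each point of $P$. Then $\dim Z\le 2r-\#P$. The inequality is strict if $\dim Z>0$ and the function $H_J^{|J'|}/H_{J'}^{|J|}$ is constant on $Z$, for two different arcs $J,J'$ with disjoint interiors at whose ends no coordinate of the generic point lies.
\end{lm}
\begin{proof}
At least $\#P$ coordinates are fixed. If equality holds, the other coordinates vary independently, and the function is not constant in any of them, as in (\ref{twogaps}).
\end{proof}

The second lemma shows that the last factor is determined by the others.

\begin{lm}\label{lm:finite}
Let $\#S\ge3$ and $\gamma_J\in\CC^*$ for $J\in S$. There are only finitely many pairs $y\ne y'$ of points of $E_i$, not lying at ends of $S$, such that for some $\mu\in\CC^*$ we have $f_{i,J}(y)/f_{i,J}(y')=\gamma_J\mu^{|J|}$ for all $J\in S$.
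\end{lm}
\begin{proof}
We drop the index $i$. If the lemma fails, there are a smooth projective curve $C$, two different maps $u,u':C\to E$, not both constant, and a rational function $\mu$ on $C$, such that
$$
 u^*f_J/u'^*f_J=\gamma_J\mu^{|J|}\qquad(J\in S).
$$
At a given point of $C$ the left-hand side has a zero for at most two gaps $J$, and a pole for at most two. Since $\#S\ge3$, the function $\mu$ is constant. Thus $u^*f_J$ and $u'^*f_J$ are proportional, and both maps are non-constant.

We claim that the $f_J$ generate $\CC(E)$. Suppose that they generate a subfield of index $m>1$. Each $f_J$ has a single zero and a single pole, so the corresponding cover is totally ramified at all ends of $S$, of which there are at least three. The base of the cover is then rational, and the Hurwitz formula gives $3(m-1)\le 2m$. If $m=2$, the ends differ by two-torsion points, which is impossible for three elements of a cyclic group. If $m=3$, the cover is cyclic with three branch points, so that $j(E)=0$. This proves the claim.

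It follows that $u'=\gamma\circ u$ for an automorphism $\gamma$ of the curve $E$ that preserves the divisors of the $f_J$, and so fixes all ends of $S$. Now $\gamma$ has the form $y\mapsto\pm y+a$. Unless it is the identity, any two of its fixed points differ by a two-torsion point. Hence $u=u'$, a contradiction.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:W}]
We may assume that $Z$ is an irreducible component of $W_r(P,S)$, and we put $e=\dim Z$. If $\#S\le2$, the statement follows from lemma \ref{lm:count}, since (\ref{eqW}) implies $H_J^{|J'|}=H_{J'}^{|J|}$. We assume that $\#S\ge3$, define $P_0$ and $p\le2$ as in section \ref{sec:degen}, and use induction on $r$. This time we do not renumber the factors.

\smallskip
{\it The case $r=1$.} Here $P_0=P$. By lemma \ref{lm:finite}, $Z$ is a single $k$-point with $y_1\ne y_1'$. We have to show that $\omega\le4$, so suppose that $\#S\ge5-p$. On the Tate curve, (\ref{eqW}) and (\ref{tatef}) give
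$$
 G_J^d=(\mu w/w')^{|J|}\qquad(J\in S).
$$
Thus lemma \ref{lm:mult} applies, and yields a set $S'$ of at least three gaps on which $G_J\equiv1$. For $J,J'\in S'$ we then have $|J'|\log G_J=|J|\log G_{J'}$. All the $\log G_J$ therefore have the same valuation, contrary to that lemma.

\smallskip
From now on $r\ge2$. The projection of $Z$ to $B_{r-1}\times B_{r-1}$ is again separated.

\smallskip
{\it The case where $y_r=y_r'$ on $Z$.} The last factor drops out of (\ref{eqW}), and $p\le1$. If $p=0$, the generic point of $Z$ maps to $W_{r-1}(P,S)$, with fibers of dimension at most one. By induction $e-1\le2(r-1)+2-\omega$, as required. If $p=1$, the projection is injective, and the generic point maps to $W_{r-1}(P\setminus P_0,S')$ for a pattern of weight $\omega-2$ given by lemma \ref{lm:moves}(b) with $I=P_0$. We again conclude by induction.

\smallskip
{\it The remaining case.} By lemma \ref{lm:finite} the projection is generically finite onto its image, and we can apply section \ref{sec:degen}. We choose the component $V_0$ of the limit to be separated. This is possible. If $y_1-y_1'$ is a torsion point, it is defined over $K$ and does not change in the limit. If $y_1-y_1'$ maps $V$ onto $E_1$, then by properness it also maps the limit onto $E_1$.

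If $\#S^*\le3-p$, then property (i) and lemma \ref{lm:count} give
\begin{equation}\label{countW}
 e\le2(r-1)-(\#P^*-p)\le2r+1-\omega.
\end{equation}
So let $\#S^*\ge4-p$, and write $H_J^-=\prod_{i<r}f_{i,J}(y_i)/f_{i,J}(y_i')$.

Suppose first that $S^*=\{J,J'\}$, so that $p=2$. Then $y_r$ and $y_r'$ are constant on $Z$. Hence $(H_J^-)^{|J'|}/(H^-_{J'})^{|J|}$ is constant on $V$. It is a unit at the generic point of $V_0$, and so it is constant on $V_0$ as well. Lemma \ref{lm:count} gives $e\le 2r-\#P^*=2r+2-\omega$, with strict inequality if $e>0$. This is what we need.

Finally let $\#S^*\ge\max(3,4-p)$. By (\ref{tatef}) our $\KK$-point satisfies
$$
 H_J^-\,G_J^d=\tilde\mu^{|J|}\quad(J\in S^*),\qquad\tilde\mu:=\mu w/w',
$$
where $w,w'$ are lifts of $y_r,y_r'$, and the $H_J^-$ are units. Thus $v(G_J)$ is proportional to $|J|$, and lemma \ref{lm:mult} applies. With the lifts and the non-empty set $S'$ that it provides, $\tilde\mu$ is a unit and $H_J^-\equiv\tilde\mu^{|J|}$ for all $J\in S'$. This says that the generic point of $V_0$ belongs to $W_{r-1}(P^*\setminus P_0,S')$. Since this pattern has weight $\omega-2$ and $V_0$ is separated, induction completes the proof.
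\end{proof}

\section{Proofs of the main theorems}
For a finite morphism $\phi:A\to\PP^{d-1}$ we denote by $\DD(\phi)$ its double point scheme, in the blow-up of $A\times A$ along the diagonal; see \cite[Sec.~9.3]{fulton}. It is locally defined by $d-1$ equations. Away from the exceptional divisor $A\times\PP^{g-1}$, its points are the pairs $x\ne x'$ with $\phi(x)=\phi(x')$. It meets the exceptional divisor in the set
$$
 \widetilde R(\phi)=\{(x,[c])\mid d\phi_x(c)=0\}.
$$
The first projection maps $\DD(\phi)$ onto $F(\phi)$, and $\widetilde R(\phi)$ onto $\Ram(\phi)$.

\begin{prop}\label{prop:general}
Let $d>g\ge3$, and let $(A,L)$ be general of type $(1,\dots,1,d)$. Then
$$
 \dim\widetilde R(\phi_L)\le2g-d,\qquad \dim\DD(\phi_L)\le\max(0,2g+1-d).
$$
\end{prop}
\begin{proof}
The moduli space of polarized abelian varieties of this type is irreducible \cite[Ch.~8]{bl}. For the first bound it is therefore enough, by semicontinuity, to consider the pair $(A_0,L_0)$ of section \ref{sec:model}.

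Let $d\phi_x(c)=0$. Put $P=\{n\mid s_n(x)=0\}$, and let $S$ be the set of all gaps of $P$. Then $\pi(x)$ is adapted to $(P,S)$. The ratios of the non-vanishing sections have derivative zero in the direction $c$, so that $(\pi(x),[c])\in R_g(P,S)$ by (\ref{product}). There are finitely many patterns, and this one has weight $d$. Thus the first bound follows from proposition \ref{prop:R}.

\smallskip
It remains to bound the dimension of the set of pairs $x\ne x'$ with $\phi(x)=\phi(x')$. This dimension is constant on a dense open subset of the moduli space. We choose a one-parameter family with special fiber $(A_0,L_0)$ that contains a simple abelian variety belonging to this subset. Its geometric generic fiber $A$ is then simple, and it is enough to prove the bound for $A$. Let $Z\subset A\times A$ be the closure of a component of the set of such pairs, of dimension $e\ge1$.

We claim that $x-x'$ is either non-constant on $Z$, or a non-zero torsion point. Here we follow the proof of \cite[Prop.~6]{dhs}. If $x-x'$ is a constant $a\ne0$, take a curve in $\pr_2(Z)$, with normalization $C$. The pullbacks of $L$ and $t_a^*L$ to $C$ are isomorphic. Thus $a$ is in the kernel of the homomorphism $A\to\Pic^0(C)$ given by $a\mapsto(t_a^*L\otimes L^{-1})|_C$. This homomorphism is non-zero and $A$ is simple, so the kernel is finite.

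The limit of $Z$ in $A_0\times A_0$ has pure dimension $e$, and consists of pairs with the same image in $\PP^{d-1}$. It has a component $Z_0$ on which $x-x'$ is again non-constant or a non-zero torsion point. Let $P$ be the set of $n$ such that $s_n(x)$, or equivalently $s_n(x')$, vanishes at the generic point of $Z_0$. Let $S$ be the set of all its gaps. By (\ref{product}) the generic point of $(\pi\times\pi)(Z_0)$ belongs to $W_g(P,S)$, with $\mu=1$.

If $x-x'$ does not lie in $\ker\pi$ on $Z_0$, then after renumbering the factors $(\pi\times\pi)(Z_0)$ is separated. Since $e\ge1$, proposition \ref{prop:W} gives $e\le2g+1-d$.

Otherwise $x-x'$ is a non-zero element $a\in\ker\pi$. Then $\chi(a)^n$ takes the same value for all $n\notin P$. These $n$ lie in a coset of a proper subgroup of $\ZZ/d$, so that $\#P\ge d/2$. It follows that $1\le e\le g-d/2$. In particular $d\le2g$, and so again $e\le2g+1-d$.
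\end{proof}

\begin{proof}[Proof of theorem \ref{theo:main}]
The locus $\Ram(\phi_L)$ is where a map from a vector bundle of rank $g$ to one of rank $d-1$ fails to be injective. Each of its components thus has dimension at least $2g-d$, and by proposition \ref{prop:general} exactly $2g-d$. By (\ref{lower}) it is non-empty for $d\le2g$.

Each component of $\DD(\phi_L)$ has dimension at least $2g-(d-1)$, and by proposition \ref{prop:general} exactly $2g+1-d$. None of them is contained in the exceptional divisor, since $\dim\widetilde R(\phi_L)\le2g-d$. Away from this divisor the first projection has finite fibers, because $\phi_L$ is finite. Hence every component of $F(\phi_L)$ has dimension $2g+1-d$. This locus is non-empty by (\ref{lower}).
\end{proof}

\begin{proof}[Proof of theorem \ref{theo:immersion}]
For $d\ge2g+1$, proposition \ref{prop:general} shows that $\widetilde R(\phi_L)$ is empty and $\DD(\phi_L)$ is finite. This is the first statement.

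Let $A\to\PP^N$ be any immersion with non-degenerate image, and let $L$ be the pullback of $\calO(1)$. The morphism is finite, so $L$ is ample, and $N\ge2g$ by (\ref{lower}). Therefore $L^g=g!\,h^0(L)\ge(2g+1)\,g!=\delta$. Equality holds for the general $(A,L)$ of type $(1,\dots,1,2g+1)$.

In that case $\DD(\phi_L)$ has the expected dimension zero. Since $T_A$ is trivial, the double point formula \cite[Thm.~9.3]{fulton} gives its length as the degree of
$$
 \phi_L^*\phi_{L*}[A]-c_g(\phi_L^*T_{\PP^{2g}})=\left(\delta-\binom{2g+1}{g}\right)L^g,
$$
and $L^g=\delta$.
\end{proof}

\end{document}
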